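\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Mb}{\overline{M}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{The Liu--Pandharipande relations without localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X.~Liu and R.~Pandharipande expressed $\psi_1^k$ on $\Mb_{g,1}$, for
$k\geq 2g$, as an explicit sum over the separating boundary divisors.
We give an elementary proof of their formula. The geometric input is
that a function with one simple pole has no double zero. The rest is
Mumford's relation, Riemann--Roch for a divisor, and Newton's
identities. The same argument proves their relations with more markings.
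\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{Tautological relations}
Denote by $\Mb_{g,n}$ the stack of stable $n$-pointed complex curves of
genus $g$. It carries the cotangent lines $L_i$, with $\psi_i=c_1(L_i)$,
and the rank $g$ Hodge bundle $\EE$. All Chow rings have rational
coefficients. Mumford \cite[\S 5]{Mu} proved
\begin{equation}\label{mum}
c(\EE)\,c(\EE^\vee)=1.
\end{equation}

The powers $\psi_1^k$ are boundary classes once $k\geq g\geq 1$
\cite{Io,FP2}. Algorithms for finding boundary expressions are known,
but their output is complicated \cite{CJWZ,JW}. In the range $k\geq 2g$,
Liu and Pandharipande \cite{LP} found a closed formula. Their relations
have since been applied to integrable hierarchies \cite{HS} and to
double ramification cycles \cite{BHS}.

\subsection{Topological recursion}
For $g_1+g_2=g$ with $g_i>0$, let
$$\iota:\Mb_{g_1,2}\times\Mb_{g_2,1}\to\Mb_{g,1}$$
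be the gluing map. For any such map, $L_{\star_1}$ and $L_{\star_2}$ are
the cotangent lines at the node on the first and second factors, and
$\psi_{\star_1},\psi_{\star_2}$ are their Chern classes. Our purpose is
to give a simpler proof of the following result.

\begin{theorem}[{\cite[Theorem 1]{LP}}]\label{main}
If $g\geq 1$ and $r\geq 0$, then
$$\psi_1^{2g+r}=\sum_{g_1+g_2=g,\ g_i>0}\ \ \sum_{a+b=2g-1+r}
(-1)^a\,\frac{g_2}{g}\;
\iota_*\big(\psi_{\star_1}^a\psi_{\star_2}^b\big)$$
in $A^{2g+r}(\Mb_{g,1})$.
\end{theorem}

The proof in \cite{LP}, which is the only one known to us, is a residue
calculation on the space of stable maps $\Mb_{g,1}(\proj^1,1)$. It rests
on the equivariant virtual class, the virtual localization theorem, and
the extension of the branch morphism to stable maps, in addition to
\eqref{mum}. A similar formula with Hodge classes had been found by
Arcara and Sato \cite{AS}, and the method is developed further in
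\cite{BS,BSS}. All of these papers use virtual localization.

We use no stable maps, virtual classes, or torus actions. Apart from
\eqref{mum}, we need only Riemann--Roch for the inclusion of a divisor
and the string and dilaton equations.

\subsection{Chern classes}
Two markings are more convenient than one. For $0<h<g$, let
$$\iota_h:\Delta_h=\Mb_{h,2}\times\Mb_{g-h,2}\to\Mb_{g,2}$$
glue the second marking of the first curve to the first marking of the
second curve. Consider the rank $g$ class
\begin{equation}\label{defV}
V_g=\EE^\vee+L_1-L_2^\vee-\sum_{h=1}^{g-1}\iota_{h*}L_{\star_1}^\vee
\ \in\ K(\Mb_{g,2}).
\end{equation}
Over smooth curves $(C,p_1,p_2)$, it is the class of the vector bundle
with fiber $H^1(C,\oh(p_2-2p_1))$. Its Chern classes behave like those
of a vector bundle over all stable curves.

\begin{theorem}\label{van}
If $k>g\geq 1$, then $c_k(V_g)=0$ in $A^k(\Mb_{g,2})$.
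\end{theorem}

Theorem \ref{van} explains the bound $2g$. It is well known that
\eqref{mum} forces $\ch_k(\EE)=0$ for $k\geq 2g$, see \cite{FP1}.
Exchanging the markings and dualizing produces a partner for $V_g$ which
satisfies the analogue of \eqref{mum}. Hence $\ch_k(V_g)=0$ in the same
range, and Theorem \ref{main} follows by forgetting a marking.

Several of the ingredients are borrowed. Obtaining relations from the
vanishing of Chern classes above the rank goes back to Mumford \cite{Mu}
and Faber \cite{Fa}. Twisting a line bundle along separating nodes is
standard in the theory of Abel maps \cite{CE}, and Chern classes of the
resulting push-forwards are studied in \cite{PRZ}. Lemma \ref{modif}
below is a form of Riemann--Roch without denominators
\cite[\S 15.3]{Fu}. The use of the string and dilaton equations to
produce the weights $g_2/g$ appears in \cite{AS} and is indicated in a
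footnote of \cite{LP}. Our contribution is the class $V_g$ and the
direct proof of Theorem \ref{van}.

\subsection{Consequences}
Theorems \ref{main} and \ref{van} are proved in Section \ref{sec1}.
Section \ref{sec2} recovers the other tautological relations of
\cite{LP}. These are the relations on $\Mb_{g,n}$ and the following
statement about the map $\iota:\Mb_{g,2}\to\Mb_{g+1}$ which glues the
two markings.

\begin{theorem}[{\cite[Theorem 2]{LP}}]\label{ker}
If $g\geq 1$ and $r\geq 1$, then
$$\iota_*\Big(\sum_{a+b=2g+r}(-1)^a\psi_1^a\psi_2^b\Big)=0
\ \in\ A^{2g+r+1}(\Mb_{g+1}).$$
\end{theorem}

The Gromov--Witten identities conjectured by K.~Liu and H.~Xu \cite{LX}
are deduced from the relations on $\Mb_{g,n}$ in \cite[\S 2]{LP}. That
deduction involves no localization, and we do not repeat it.

\section{Chern class relations}\label{sec1}

\subsection{Chern polynomials}
Let $M$ be one of our moduli stacks. For $V\in K(M)$, set
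$$c_t(V)=\sum_{k\geq 0}c_k(V)\,t^{\rk V-k}\ \in\ A^*(M)[t,t^{-1}].$$
Then $c_t$ takes sums to products, and $c_t(V)$ is a polynomial in $t$
exactly when $c_k(V)=0$ for all $k>\rk V$.

\begin{lemma}\label{newton}
If $c_t(V)$ and $c_t(\widetilde V)$ are polynomials with product $t^d$,
then $\ch_k(V)=0$ for $k\geq d$.
\end{lemma}

\begin{proof}
By Newton's identities,
$$\sum_{k\geq 0}(-1)^k\,k!\,\ch_k(V)\,t^{-k-1}
=\frac{\partial_t c_t(V)}{c_t(V)}
=t^{-d}\,c_t(\widetilde V)\,\partial_t c_t(V).$$
No power of $t$ below $t^{-d}$ occurs on the right.
\end{proof}

Let $\iota:\Delta\to M$ be the inclusion of a smooth divisor, let $\nu$
be the first Chern class of its normal bundle, and let $W$ be a vector
bundle on $\Delta$. The Riemann--Roch formula (see \cite[\S 15.2]{Fu},
and \cite{EG} for quotient stacks) reads
\begin{equation}\label{rr}
\ch(\iota_*W)=\iota_*\Big(\ch(W)\,\frac{1-e^{-\nu}}{\nu}\Big).
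\end{equation}
Here and below, division by $\nu$ is carried out with $\nu$ an
indeterminate, before substitution.

\begin{lemma}\label{modif}
If $V\in K(M)$ and $\iota^*V=W+Q$ in $K(\Delta)$, then
$$c_t(V-\iota_*W)=c_t(V)+
\iota_*\Big(\frac{c_{t-\nu}(W)-c_t(W)}{\nu}\;c_t(Q)\Big).$$
\end{lemma}

\begin{proof}
Let $x_i$ be the Chern roots of $W$. By \eqref{rr},
$$\ch(-\iota_*W)=\iota_*\sum_i\frac{e^{x_i-\nu}-e^{x_i}}{\nu}.$$
Multiply the part of degree $k$ by $(-1)^{k-1}(k-1)!\,t^{-k}$ and sum
over $k\geq 1$. The result is
$$\log c_t(-\iota_*W)=\iota_*\ell,\qquad
\ell=\frac1\nu\,\log\frac{c_{t-\nu}(W)}{c_t(W)}.$$
Since $(\iota_*\ell)^m=\iota_*(\nu^{m-1}\ell^m)$ for $m\geq 1$,
exponentiating gives
$$c_t(-\iota_*W)=1+\iota_*\frac{e^{\nu\ell}-1}{\nu}
=1+\iota_*\frac{c_{t-\nu}(W)-c_t(W)}{\nu\,c_t(W)}.$$
Now multiply by $c_t(V)$ and apply the projection formula.
\end{proof}

\subsection{Separating nodes}\label{nodes}
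Cut a stable curve $(C,p_1,p_2)$ at every node whose removal separates
$p_1$ from $p_2$. We obtain a chain of stable two-pointed curves
\begin{equation}\label{chain}
(C_0,a_0,b_0),\ \ldots,\ (C_m,a_m,b_m),
\end{equation}
where $a_0=p_1$, $b_m=p_2$, and $b_{i-1}$ is glued to $a_i$. No node of
$C_i$ separates $a_i$ from $b_i$.

By stability, each $C_i$ has positive genus. So $C$ has at most one node
of each type $\Delta_h$, and the maps $\iota_h$ embed the $\Delta_h$ as
smooth divisors meeting transversally. The restriction of $\Delta_j$ to
$\Delta_h$ is the divisor $\Delta_j$ of the first factor if $j<h$, and
the divisor $\Delta_{j-h}$ of the second factor if $j>h$. The conormal
bundle of $\Delta_h$ is $L_{\star_1}\otimes L_{\star_2}$, so
$$\iota_h^*\iota_{h*}L_{\star_1}^\vee=L_{\star_1}^\vee-L_{\star_2}.$$
The Hodge bundle restricts to the sum of the Hodge bundles of the two
factors. Definition \eqref{defV} therefore gives
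\begin{equation}\label{split}
\iota_h^*V_g=V_h'+V_{g-h}'',
\end{equation}
where $'$ and $''$ denote pull-back from the first and second factors of
$\Delta_h$.

\subsection{A vector bundle}
Let $\pi:U_g\to\Mb_{g,2}$ be the universal curve, with sections
$S_1,S_2$. The stack $U_g=\Mb_{g,3}$ is smooth. The divisor
$\pi^{-1}(\Delta_h)$ has two components. Let
$$X_h=U_h\times\Mb_{g-h,2}$$
be the one on the side of $p_1$, and define
$$F_g=\oh(S_2-2S_1-X_1-\cdots-X_{g-1}),\qquad W_g=R^1\pi_*F_g.$$

\begin{lemma}\label{bundle}
The sheaf $W_g$ is locally free of rank $g$, and
\begin{equation}\label{VW}
W_g=V_g-\sum_{h=1}^{g-1}\iota_{h*}W_h'\ \in\ K(\Mb_{g,2}).
\end{equation}
\end{lemma}

\begin{proof}
We first show that $F_g$ has no nonzero section on any fiber $C$. If $C$
has a node $q$ of type $\Delta_h$, then $\oh(-X_h)$ restricts to
$\oh(-q)$ on the side of $p_2$. It restricts to $\oh(q)$ on the side of
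$p_1$, because $\oh(\pi^{-1}\Delta_h)$ is trivial on $C$. In the
notation \eqref{chain}, we find
$$F_g|_{C_0}\cong\oh(b_0-2a_0),\qquad
F_g|_{C_i}\cong\oh(b_i-a_i)\quad (i>0).$$
Suppose there is a nonzero section, and let $C_i$ be the first piece on
which it is not identically zero. If $i>0$, the section vanishes at
$a_i$. In all cases we obtain a function
$$0\neq f\in H^0\big(C_i,\oh(b_i-2a_i)\big).$$
As $f$ is not constant, it has a simple pole at $b_i$. So $f$ maps the
component $R$ containing $b_i$ isomorphically onto $\proj^1$ and is
constant on every other component. An isomorphism has no double zero, so
$a_i\notin R$. The connected component of $\overline{C_i\setminus R}$
containing $a_i$ is mapped to $0$, and thus meets $R$ in exactly one
point. This node separates $a_i$ from $b_i$, a contradiction.

Since $F_g$ has degree $-1$ on the fibers, cohomology and base change
shows that $W_g$ is locally free of rank $g$, and that
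$R\pi_*F_g=-W_g$ in $K$-theory.

To prove \eqref{VW}, start with the untwisted bundle. The exact
sequences of the divisors $S_2$ and $2S_1$ give
$$R\pi_*\oh(S_2-2S_1)=(1-\EE^\vee)+L_2^\vee-(1+L_1).$$
Now subtract $X_1,\ldots,X_{g-1}$ in this order. The quotient at step
$h$ is
$$\oh(S_2-2S_1-X_1-\cdots-X_{h-1})\big|_{X_h}.$$
Since $S_2$ is disjoint from $X_h$, the quotient is the pull-back of
$F_h(-S_{\star_1})$ from $U_h$, where $S_{\star_1}$ is the second
section of $U_h$. The restriction of $F_h$ to that section is
$L_{\star_1}^\vee$, so the quotient has push-forward
$-\iota_{h*}(W_h'+L_{\star_1}^\vee)$. Summing over $h$, we obtain
$$\EE^\vee+L_1-L_2^\vee
=W_g+\sum_{h=1}^{g-1}\iota_{h*}\big(W_h'+L_{\star_1}^\vee\big),$$
which is \eqref{VW}.
\end{proof}

\subsection{Proof of Theorem \ref{van}}\label{induct}
By \eqref{VW}, we can pass from $V_g$ to $W_g$ by subtracting the
classes $\iota_{h*}W_h'$ one at a time. Using \eqref{split},
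transversality, and then \eqref{VW} in genus $h$, we have
$$\iota_h^*\Big(V_g-\sum_{j<h}\iota_{j*}W_j'\Big)
=\Big(V_h-\sum_{j<h}\iota_{j*}W_j'\Big)'+V_{g-h}''
=W_h'+V_{g-h}''.$$
Lemma \ref{modif} therefore applies at each step and yields
$$c_t(W_g)=c_t(V_g)+\sum_{h=1}^{g-1}\iota_{h*}
\Big(\frac{c_{t-\nu}(W_h')-c_t(W_h')}{\nu}\;c_t(V_{g-h}'')\Big),$$
with $\nu=-\psi_{\star_1}-\psi_{\star_2}$. Since $W_g$ and $W_h$ are
vector bundles, the left side and the difference quotients are
polynomials in $t$. So are the $c_t(V_{g-h}'')$, by induction on the
genus (the sum is empty for $g=1$). Hence $c_t(V_g)$ is a polynomial.
\qed

\subsection{Proof of Theorem \ref{main}}\label{finish}
For $k\geq 1$, define
$$P_k=\psi_1^k-(-\psi_2)^k-\sum_{h=1}^{g-1}\ \sum_{a+b=k-1}
(-1)^a\,\iota_{h*}\big(\psi_{\star_1}^a\psi_{\star_2}^b\big)
\ \in\ A^k(\Mb_{g,2}).$$
By \eqref{rr},
$$\ch(\iota_{h*}L_{\star_1}^\vee)=\iota_{h*}
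\frac{e^{\psi_{\star_2}}-e^{-\psi_{\star_1}}}
{\psi_{\star_1}+\psi_{\star_2}},
\qquad\text{so}\qquad
\ch_k(V_g)=\ch_k(\EE^\vee)+\frac{P_k}{k!}.$$
Let $\sigma$ be the involution of $\Mb_{g,2}$ exchanging the markings.
It carries $\Delta_h$ to $\Delta_{g-h}$ and exchanges the branches at
the node, so $\sigma^*P_k=(-1)^{k-1}P_k$. The rank $g$ class
$\widetilde V_g=\sigma^*V_g^\vee$ thus satisfies
$$\ch_k(\widetilde V_g)=\ch_k(\EE)-\frac{P_k}{k!}.$$
Hence $V_g+\widetilde V_g$ and $\EE^\vee+\EE$ have the same Chern
character, and \eqref{mum} gives
$$c_t(V_g)\,c_t(\widetilde V_g)=c_t(\EE^\vee)\,c_t(\EE)=t^{2g}.$$
All four factors are polynomials, the first two by Theorem \ref{van}. By
Lemma \ref{newton}, both $\ch_k(V_g)$ and $\ch_k(\EE^\vee)$ vanish for
$k\geq 2g$. We conclude
\begin{equation}\label{two}
P_k=0\qquad\text{for } k\geq 2g,
\end{equation}
which is Proposition 2 of \cite{LP}.

Let $k=2g+r$. In the relation $P_{k+1}+\psi_2P_k=0$, the pure powers of
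$\psi_2$ cancel. What remains is
$$\psi_1^k(\psi_1+\psi_2)=\sum_{h=1}^{g-1}\iota_{h*}\Big(
(-\psi_{\star_1})^k+\sum_{a+b=k-1}(-1)^a\,
\psi_{\star_1}^a\psi_{\star_2}^b(\psi_{\star_2}+\psi_2)\Big).$$
Push forward along the map $\rho:\Mb_{g,2}\to\Mb_{g,1}$ forgetting the
second marking. The string and dilaton equations state
$$\rho_*1=0,\qquad \rho_*\psi_1^{b+1}=\psi_1^b,\qquad
\rho_*(\psi_1^b\psi_2)=(2g-1)\,\psi_1^b.$$
The left side becomes $2g\,\psi_1^k$. On $\Delta_h$, the marking is
forgotten on the second factor, where the same equations hold in genus
$g-h$. Therefore
$$2g\,\psi_1^k=\sum_{h=1}^{g-1}2(g-h)\sum_{a+b=k-1}(-1)^a\,
\iota_*\big(\psi_{\star_1}^a\psi_{\star_2}^b\big).$$
Dividing by $2g$ completes the proof. \qed

\section{Further relations}\label{sec2}

\subsection{More markings}
Let $g\geq 0$ and $2g-2+n>0$. Partition the markings into sets
$N_1\ni 1$ and $N_2\ni n$ of sizes $n_1$ and $n_2$. Put $\epsilon_i=1$
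if $n_i=1$, and $\epsilon_i=0$ otherwise. For
$\epsilon_1\leq h\leq g-\epsilon_2$, there is a gluing map
$$\iota_h:\Delta_h=\Mb_{h,N_1\cup\{\star_1\}}\times
\Mb_{g-h,\{\star_2\}\cup N_2}\to\Mb_{g,n}.$$
The case $n_1,n_2\geq 2$ of the next result is Proposition 1 of
\cite{LP}. The cases with exactly one $n_i$ equal to $1$ are recorded in
\cite{HS,BHS}.

\begin{prop}\label{many}
For $k\geq 2g-2+n$,
$$\epsilon_1\psi_1^k-\epsilon_2(-\psi_n)^k
-\sum_{h=\epsilon_1}^{g-\epsilon_2}\ \sum_{a+b=k-1}(-1)^a\,
\iota_{h*}\big(\psi_{\star_1}^a\psi_{\star_2}^b\big)=0$$
in $A^k(\Mb_{g,n})$.
\end{prop}

\begin{proof}
Let $X_h$ be the component of $\pi^{-1}(\Delta_h)$ on the side of $N_1$.
To the data $(g,N_1,N_2)$, attach
\begin{align*}
V&=\EE^\vee+(n_1-1)+\epsilon_1L_1-\epsilon_2L_n^\vee
-\sum_h\iota_{h*}L_{\star_1}^\vee,\\
F&=\oh\Big(\epsilon_2S_n-\epsilon_1S_1-\sum_{i\in N_1}S_i
-\sum_hX_h\Big),\qquad W=R^1\pi_*F.
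\end{align*}
The two factors of $\Delta_h$ carry the data $(h,N_1,\{\star_1\})$ and
$(g-h,\{\star_2\},N_2)$. The nodes separating $N_1$ from $N_2$ cut a
stable curve into a chain $C_0,\ldots,C_m$ whose inner pieces have
positive genus. So the $\Delta_h$ are again smooth and transverse, and
\eqref{split} holds as in Section \ref{nodes}.

The proof that $F$ has no sections on fibers has two new cases. If $i=m$
and $n_2\geq 2$, the function $f$ has a zero and is allowed no pole, so
$f=0$. Otherwise, if $i=0$ and $n_1\geq 2$, then $f:C_0\to\proj^1$ has
degree $1$, and $f^{-1}(0)$ contains all the markings of $N_1$. This
fiber is not a single point, so it is a connected subcurve meeting $R$
in one node. The node separates $N_1$ from $N_2$, a contradiction.

Thus $W$ is a vector bundle. Before twisting by the $X_h$, the
push-forward of the line bundle is
$$(1-\EE^\vee)+\epsilon_2L_n^\vee-(n_1+\epsilon_1L_1),$$
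and subtracting the $X_h$ in increasing order gives \eqref{VW} as
before. Section \ref{induct}, with induction on $2g-2+n$, shows that
$c_t(V)$ is a polynomial.

Let $\widetilde V$ be the dual of the class attached to $(g,N_2,N_1)$.
As in Section \ref{finish}, the left side of the Proposition equals both
$k!\,\ch_k(V-\EE^\vee)$ and $-k!\,\ch_k(\widetilde V-\EE)$ for all
$k\geq 1$. The ranks of $V$ and $\widetilde V$ add up to $2g-2+n$, so
$$c_t(V)\,c_t(\widetilde V)=t^{2g-2+n}.$$
Since $n\geq 2$, Lemma \ref{newton} shows that $\ch_k(V)$ and
$\ch_k(\EE^\vee)$ both vanish for $k\geq 2g-2+n$.
\end{proof}

\subsection{Proof of Theorem \ref{ker}}
We follow the deduction from \eqref{two} given in \cite{LP}. For odd
$r$, exchanging the markings changes the sign of the sum and preserves
its push-forward, which is therefore $0$.

For even $r$, let $k=2g+r+1$. Let $\xi\in A^k(\Mb_{g+1})$ be the
push-forward in the statement, and let
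$$\eta=\sum_{h=1}^{g}\ \sum_{a+b=k-1}(-1)^a\,
\jmath_{h*}\big(\psi_{\star_1}^a\psi_{\star_2}^b\big),$$
where $\jmath_h:\Mb_{h,1}\times\Mb_{g+1-h,1}\to\Mb_{g+1}$ are the gluing
maps. As $k$ is odd, Mumford's formula \cite[\S 5]{Mu} reads
$$\ch_k(\EE)=\frac{B_{k+1}}{(k+1)!}
\Big(\kappa_k+\frac{\xi+\eta}{2}\Big).$$
Here $B_{k+1}\neq 0$ is a Bernoulli number, and $\kappa_k$ is the
push-forward of $\psi_1^{k+1}$ from $\Mb_{g+1,1}$. The left side
vanishes because $k\geq 2(g+1)$. On the other hand, forgetting both
markings in the relation $P_{k+2}=0$ on $\Mb_{g+1,2}$ gives
$2\kappa_k+\eta=0$ by the string equation. Hence $\xi=0$. \qed

\end{document}
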